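# Closed-Form Theory of Directed Ratchet Transport in Granular Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed ratchet transport (DRT) in a precompressed bead chain with one periodically driven bead is treated analytically, with error bounds for the full nonlinear dynamics. Without friction, and for times $1\ll t\ll 1/a$ at amplitude $a$, we prove that the left–right force asymmetry is $a^3$ times an explicit piecewise linear profile. The formula covers every frequency and any finite number of harmonics, and it yields the classes and cone velocities previously seen in simulations. It also shows that the regime regarded as purely temporal has a nonzero spatial component. Above half the cutoff frequency, we find the optimal waveform. With friction, we prove a diffusive law valid for all times at fixed small amplitude, and show that the chain acquires a permanent displacement. For weak damping $\gamma$, the direction of transport reverses at the dimensionless frequency $\omega\simeq(44\gamma^2)^{1/6}$.

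## I. Introduction

Chains of elastic spheres are a standard setting for nonlinear wave dynamics, since the contact law is known and its nonlinearity can be tuned by precompression [1,2]. They also support the ratchet effect, in which an unbiased drive with a broken symmetry produces a directed response [3,4].

Berardi, Lydon, Kevrekidis, Daraio and Carretero-González [5] discovered this numerically by moving one bead biharmonically and comparing the integrated forces on its two sides. They observed a traveling asymmetry (*temporal* DRT) and a persistent one (*spatial* DRT), and sorted the profiles into classes by frequency. They also found a nearly cubic amplitude law, an optimal biharmonic weight of $2/3$, and a reversal caused by friction at low frequency.

Existing theory accounts for only part of this. Time-shift invariance fixes the leading dependence of a ratchet current on the amplitudes and relative phase of the harmonics [6,7], and the weight $2/3$ was proposed in Ref. [8]. These arguments leave the coefficient and the phase lag undetermined, and in Ref. [5] the coefficient was fitted. For monochromatically driven chains, the steady second harmonic and static dilatation have been computed perturbatively [9,10]. Periodic states have been constructed rigorously for driven semi-infinite lattices [11] and for nonresonantly forced chains with boundary damping [12]. To our knowledge, the size, sign and profile of the DRT of Ref. [5] have not been derived.

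Section II introduces the model. In Section III we find the response to second order, including the start-up transient. The main tool is an exact local identity, which is an explicit version of the normal form method for removing quadratic terms [13,14]. Section IV derives the frictionless profile and optimizes the drive. The underlying mechanism, a mean flow forced by the radiation stress of a wave train, is classical for water waves [15]. Section V treats friction, where a diffusion wave of the kind known in damped gas dynamics [16] appears. Section VI summarizes the results and their limits. All numbers of our own are evaluations of formulas; no simulations were performed.

## II. Model and Setup

We use the model of Ref. [5] on an infinite chain, with static overlap $\delta_0$, precompression $F_0$ and cutoff frequency $\omega_c$. Lengths are measured in units of $\delta_0$, times in $2/\omega_c$ and forces in $3F_0/2$. The displacements then obey

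$$\ddot u_j+\gamma\dot u_j=F(r_j)-F(r_{j+1}),\qquad r_j=u_{j-1}-u_j,\qquad j\ne0,\tag{1}$$

where $F(r)=\frac23\big([1+r]_+^{3/2}-1\big)$. We write

$$F(r)=r+N(r),\qquad N(r)=\alpha r^2+\beta r^3+\cdots,\qquad \alpha=\tfrac14,\quad\beta=-\tfrac1{24}.$$

Both theorems below hold for any $N$ of this form that is analytic near zero. In these units the sound speed is $1$ and the cutoff is $2$. The parameters of Ref. [5] are $\omega_c=40.31$ rad/ms and, when friction is present, $\gamma\approx0.0284$.

Linear undamped waves of frequency $\Omega$ are described by

$$v(\Omega)=\begin{cases}\sqrt{1-\Omega^2/4},&|\Omega|\le2,\\ i\,\mathrm{sgn}(\Omega)\sqrt{\Omega^2/4-1},&|\Omega|>2,\end{cases}\qquad \zeta(\Omega)=v-\frac{i\Omega}2 .$$

These satisfy

$$\zeta^{-1}-\zeta=i\Omega,\qquad \zeta^{-1}+\zeta=2v.\tag{2}$$

Inside the band, $v$ is the group velocity and $\zeta=e^{-i\arcsin(\Omega/2)}$. Outside it, $|\zeta|<1$.

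Throughout, $\|\cdot\|$ is the $\ell^2$ norm, $O_2(g)$ is a sequence of norm at most $Cg$, and $\langle t\rangle=1+t$. Sequences are multiplied entrywise. The constants $c,C>0$ may depend on the force law, the waveform, its frequency and $\gamma$, but not on the amplitude, the initial phase or the time.

## III. Periodic Forcing

All free beads start at rest in equilibrium. For $t\ge0$ the central bead follows

$$u_0=af(t),\qquad f(t)=\sum_n c_ne^{in(\omega t+\phi)},\qquad c_0=0,\quad c_{-n}=c_n^*,$$

with finitely many terms. An overbar denotes the average over $\phi\in[0,2\pi]$. We absorb $e^{in\phi}$ into $c_n$, so that averaging retains exactly those products of coefficients whose indices sum to zero. We set $v_n=v(n\omega)$ and $\zeta_n=\zeta(n\omega)$. The main example is

$$f=\eta\sin\omega t+(1-\eta)\sin(2\omega t+\theta),\qquad 0<\eta<1.\tag{3}$$

For this drive $c_2c_{-1}^2=iPe^{i\theta}/8$, where $P=\eta^2(1-\eta)$. Reference [5] uses $\theta=0$.

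The map $u_j\mapsto-u_{-j}$ turns the left half of the chain into the right half driven with amplitude $-a$. It therefore suffices to study $j\ge1$. The impulse delivered through contact $j$ is

$$I_j(t;a)=\int_0^tF(r_j)\,ds.$$

Until Section V we take $\gamma=0$. Interleaving variables in the manner of Schrödinger [17], put $y_{2j}=u_j$, $y_{2j-1}=I_j$, $w_{2j}=\dot u_j$ and $w_{2j-1}=r_j$. On sequences indexed by $m\ge1$, let $(LX)_m=X_{m-1}-X_{m+1}$ with $X_0=0$. This operator is bounded and skew-adjoint. Let $\mathbf e$ be the first unit vector and $\Pi$ the projection onto odd sites. Equation (1) gives

$$\dot y=Ly+af\mathbf e+\Pi N(w),\qquad y(0)=0,\tag{4}$$

$$\dot w=Lw+a\dot f\mathbf e+L\Pi N(w),\qquad w(0)=af(0)\mathbf e.\tag{5}$$

A superscript $(k)$ will denote the coefficient of $a^k$.

We begin with the linear response. Let $Y^\Omega$ solve $\dot Y=LY+e^{i\Omega t}\mathbf e$ with $Y(0)=0$. Define the truncated plane wave

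$$Z_m^\Omega(t)=\zeta^me^{i\Omega t}\,\mathbb 1(m\le2vt)\quad\text{for }|\Omega|<2,$$

and set $Z^\Omega=0$ for $|\Omega|\ge2$.

**Lemma 1.** *For every real $\Omega$:*

(a) $Y^\Omega=Z^\Omega+O_2(\langle t\rangle^{1/4})$.

(b) $\|Y^\Omega\|_\infty\le C$ *if* $\Omega\neq0$.

(c) $Y_1^\Omega=\zeta e^{i\Omega t}+O(\langle t\rangle^{-1/2})$.

*Moreover, let $\dot X=LX+q$ with $X(0)=0$.*

(d) *If $q=g(t)\mathbf e$, then* $\|X(T)\|^2\le2\int_0^T|g|^2dt$.

(e) *In general,* $\|X(T)\|\le\int_0^T\|q\|dt$ *and* $\|X_m\|_{L^2(0,T)}\le C_m\int_0^T\|q\|dt$.

*Proof.* We have $Y^\Omega=\int_0^te^{i\Omega(t-s)}G(s)\,ds$, where $G=e^{tL}\mathbf e$. Substitution verifies that

$$G_m(t)=\frac1\pi\int_{-\pi}^{\pi}\cos k\;e^{i(2t\sin k-mk)}dk,\qquad G_1(t)=\int_{-2}^2\frac{\sqrt{4-\lambda^2}}{2\pi}e^{i\lambda t}d\lambda=\frac{J_1(2t)}t.\tag{6}$$

(a) If $|\Omega|>2$, then $\zeta^me^{i\Omega t}$ is an exact square-summable solution, so $\|Y^\Omega\|\le C$.

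Otherwise, fix $T\ge1$ and put $\ell=\sqrt T$. Choose a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. The sequence $\zeta^me^{i\Omega t}\chi\big((m-2vt)/\ell\big)$ has the correct boundary value at $m=0$. By Eq. (2), the terms of order $1$ and $\ell^{-1}$ in its residual cancel. The residual is thus $O(\ell^{-2})$ on $O(\ell)$ sites. The initial value of this sequence and its difference from $Z^\Omega$ are $O_2(\ell^{1/2})$. Since $e^{tL}$ is unitary, the error at time $T$ is at most $C(\ell^{1/2}+T\ell^{-3/2})\le CT^{1/4}$.

(b) By Eq. (6),

$$Y_m^\Omega=\frac1{i\pi}\int_{-\pi}^\pi\frac{\cos k}{2\sin k-\Omega}\,e^{-imk}\big(e^{2it\sin k}-e^{i\Omega t}\big)dk.$$

The quotient is bounded apart from at most two simple poles $k_0$, at which $\sin k_0\ne0$. It therefore suffices to bound

$$\mathrm{p.v.}\int_{|s|<\epsilon}e^{i[\tau\sin(k_0+s)-ms]}\frac{ds}s$$

uniformly in $m$ and $\tau\ge0$, for a small fixed $\epsilon$. Where $|s|<\tau^{-1/2}$, linearizing the phase costs $O(1)$ and leaves a bounded sine integral. Elsewhere the second derivative of the phase has modulus at least $c\tau$, and $1/s$ has size and variation $O(\tau^{1/2})$. Van der Corput's lemma [18] bounds that part by $C\tau^{-1/2}\tau^{1/2}$.

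(c) We have $G_1=O(\langle t\rangle^{-3/2})$. Its Laplace transform $\sqrt{1+s^2/4}-s/2$ equals $\zeta$ at $s=i\Omega$.

(d) By Eq. (6), the spectral measure of $\mathbf e$ has density at most $1/\pi$. The claim follows from Plancherel's theorem.

(e) The first bound follows from unitarity. Statement (d) also holds for $-L$, and its dual is $\int_0^T|(e^{tL}X)_1|^2dt\le2\|X\|^2$. Every unit vector is a polynomial in $L$ applied to $\mathbf e$, so a similar bound holds at each site. Duhamel's formula and Minkowski's inequality finish the proof. ∎

Write $x=y^{(1)}=\sum c_nY^{n\omega}$. Since $\dot Y^\Omega=i\Omega Y^\Omega+G$ and $\|G\|=1$, both $x$ and $w^{(1)}=\dot x$ are uniformly bounded, and

$$x=\sum_nc_nZ^{n\omega}+O_2(\langle t\rangle^{1/4}),\qquad w^{(1)}=\sum_nin\omega c_nZ^{n\omega}+O_2(\langle t\rangle^{1/4}).\tag{7}$$

The second order can be expressed exactly through the first. Set $x_0=f$ and $x_{-1}=x_1+\dot f$, so that $\dot x_m=x_{m-1}-x_{m+1}$ for all $m\ge0$. Define

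$$Q_m=\begin{cases}-\alpha\,(x_{m-1}^2+2x_m^2+x_{m+1}^2),&m\text{ odd},\\-2\alpha\,x_m(x_{m-1}+x_{m+1}),&m\text{ even}.\end{cases}$$

**Lemma 2.** *The difference $X=w^{(2)}-Q$ solves the linear problem*

$$\dot X=LX+2\alpha f\,(2x_1+\dot f)\,\mathbf e,\qquad X(0)=\alpha f(0)^2\mathbf e.$$

*Consequently,*

$$w^{(2)}=Q+\sum_nh_nZ^{n\omega}+O_2(\langle t\rangle^{1/4}),\qquad h_n=4\alpha\sum_lc_{n-l}c_lv_l.\tag{8}$$

*In particular, $\|w^{(2)}\|\le C\langle t\rangle^{1/2}$.*

*Proof.* For odd $m$, differentiation gives

$$\dot Q_m=-2\alpha\,[x_{m-1}(x_{m-2}+x_m)-x_{m+1}(x_m+x_{m+2})]=Q_{m-1}-Q_{m+1}.$$

For odd $l$ we have $Q_l+\alpha\dot x_l^2=-2\alpha(x_l^2+x_{l-1}x_{l+1})$. Hence, for even $m\ge2$,

$$\begin{aligned}\dot Q_m&=-2\alpha\,[x_{m-1}^2-x_{m+1}^2+x_m(x_{m-2}-x_{m+2})]\\&=(Q+\alpha\dot x^2)_{m-1}-(Q+\alpha\dot x^2)_{m+1}.\end{aligned}$$

Thus $\dot Q=LQ+Q_0\mathbf e+\alpha L\Pi(w^{(1)})^2$. By Eq. (5), $w^{(2)}$ obeys the same equation with zero initial data and without the term $Q_0\mathbf e$. Subtracting proves the first claim.

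By Lemma 1(c) and Eq. (2), the boundary drive of $X$ equals $\sum h_ne^{in\omega t}+O(\langle t\rangle^{-1/2})$. By Lemma 1(d), the remainder contributes $O_2(\sqrt{\log(2+t)})$. Lemma 1(a) then gives Eq. (8). ∎

## IV. Ratcheting Profiles

We measure DRT by half the difference between the right and left impulses,

$$\mathcal A_j(t)=\tfrac12\big[\bar I_j(t;a)-\bar I_j(t;-a)\big].$$

Positive values mean rightward transport. The indicator $D_j$ of Ref. [5] averages the two contacts of a bead and divides by the total impulse. The static force is $2/3$, and $\|r\|_\infty=O(a)$ in both theorems below, so

$$D_j=-\frac{3}{2t}(\mathcal A_j+\mathcal A_{j+1})\,[1+O(a)].\tag{9}$$

Define the profile

$$\boxed{\;\Psi(\xi)=\sum_{0<n\omega<2}E_n\,\psi_n(\xi),\qquad \psi_n(\xi)=\frac{v_n}{1+v_n}\min\Big\{1,\frac{[1-\xi]_+}{1-v_n}\Big\},\;}\tag{10}$$

where

$$E_n=16\alpha^2n\omega\;\mathrm{Im}\sum_lc_{-n}c_{n-l}c_l\,v_l.\tag{11}$$

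**Theorem 1.** *Let $\gamma=0$ and $\omega>0$. If $1\le T\le c/|a|$, no contact is lost up to time $T$, and the error $\mathcal E_j(t)=\mathcal A_j(t)-a^3t\,\Psi(j/t)$ satisfies*

$$\Big(\frac1T\sum_{j\ge1}\mathcal E_j(T)^2\Big)^{1/2}\le C|a|^3T\,\big(T^{-1/4}+a^2T^2\big).$$

*For each fixed $j$, the quantity $\big(\frac1T\int_0^T\mathcal E_j^2\,dt\big)^{1/2}$ obeys the same bound with a constant $C_j$.*

Thus $D_j\simeq-3a^3\Psi(j/t)$ in mean square for $1\ll t\ll1/|a|$. No frequency is excluded, and the cubic force coefficient $\beta$ does not enter the profile.

*Proof. Step 1: the nonlinear remainder.* Let $a$ be complex with $|a|\le2c/T$, and put $W=w-aw^{(1)}-a^2w^{(2)}$. Then

$$W(t)=\int_0^te^{(t-s)L}L\,\mathcal N(s)\,ds,\qquad\mathcal N=\Pi\big[N(w)-\alpha a^2(w^{(1)})^2\big].$$

Consider the ball $\sup_{t\le T}\|W\|\le|a|^2T^{1/2}$. There, Eq. (7) and Lemma 2 give

$$\|w\|_\infty\le C|a|,\qquad\|w\|\le C|a|T^{1/2},\qquad\|w-aw^{(1)}\|\le C|a|^2T^{1/2}.$$

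Hence $\|\mathcal N\|\le C|a|^3T^{1/2}$, and the integral map has Lipschitz constant at most $C|a|T$. For small $c$ it is a contraction of the ball. Its iterates are analytic in $a$, and so is the solution. The bound on $\|w\|_\infty$ shows that contact is maintained.

The coefficient of $a^3$ in $\mathcal N$ is

$$q=\Pi\big[2\alpha w^{(1)}w^{(2)}+\beta(w^{(1)})^3\big].$$

For $|a|\le c/T$, Cauchy's estimate shows that the odd part of $\mathcal N$ in $a$ is $a^3q+O_2(|a|^5T^{5/2})$. Now average Eq. (4) and take its odd part. Since $\bar f=0$, Lemma 1(e) shows that this remainder accounts for the term $a^2T^2$ in the theorem. It remains to solve $\dot X=LX+\bar q$ with $X(0)=0$.

*Step 2: the mean stress.* Insert Eqs. (7) and (8) into $q$, one factor at a time. Each error multiplies a uniformly bounded sequence, so the total error is $O_2(\langle t\rangle^{1/4})$. Note also that $Z_{m\pm1}=\zeta^{\pm1}Z_m$ except at a bounded number of sites. After averaging, two kinds of terms remain on the odd sites.

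The product of $w^{(1)}$ with the free waves in Eq. (8) gives

$$\sum_{0<n\omega<2}4\alpha n\omega\,\mathrm{Im}(c_{-n}h_n)\,\mathbb 1(m\le2v_nt)=\sum_{0<n\omega<2}E_n\,\mathbb 1(m\le2v_nt).$$

The products $w^{(1)}Q$ and $(w^{(1)})^3$ give constant multiples of $\mu^m\mathbb 1(m\le2vt)$. Here $\mu=\zeta_{n_1}\zeta_{n_2}\zeta_{n_3}$ and $v=\min_i v_{n_i}$, with $n_1+n_2+n_3=0$ and $0<|n_i|\omega<2$. The arcsine is strictly superadditive on $(0,1)$, so

$$0<\Big|\sum_i\arcsin(n_i\omega/2)\Big|<\pi/2.$$

Therefore $\mu\ne\pm1$.

*Step 3: the response.* For each kind of source we exhibit a solution with zero initial data and residual $O_2(1)$.

For the second kind, the projection $\Pi=\frac12(1-(-1)^m)$ produces the bases $\mu$ and $-\mu$, which are treated alike. With $\chi$ as in Lemma 1, take

$$X_m=-\frac{\mu^m\chi(m-2vt)}{\mu^{-1}-\mu}.$$

Its residual is bounded and confined to a few sites at the boundary and at the front. Its entries are bounded and vanish for $m>2t+1$, so it can be absorbed in the error.

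For the source $\Pi\,\mathbb 1(m\le2v_nt)$, introduce the Lipschitz functions

$$\mathcal I(z,t)=t\,\psi_n(z/t),\qquad\mathcal U(z,t)=\min\Big\{\frac z{1+v_n},\frac{v_n[t-z]_+}{1-v_n^2}\Big\},\qquad z\ge0.$$

They are linear away from the rays $z=v_nt$ and $z=t$, and satisfy

$$\mathcal I_t=-\mathcal U_z+\mathbb 1(z<v_nt),\qquad\mathcal U_t=-\mathcal I_z,\qquad\mathcal U(0,t)=0.$$

Set $X_m=\mathcal I(m/2,t)$ for odd $m$ and $X_m=\mathcal U(m/2,t)$ for even $m$. Centered differences are exact on linear functions. The residual is therefore bounded and confined to a few sites near the two rays.

Summing these solutions gives $t\Psi((j-\frac12)/t)$ at site $2j-1$, with total residual $O_2(\langle t\rangle^{1/4})$. By Lemma 1(e), the error is $O(T^{5/4})$ both in $\ell^2$ and in $L^2(0,T)$ at a fixed site. Replacing $j-\frac12$ by $j$ costs only $O(T^{1/2})$. ∎

We now specialize to the biharmonic drive (3). For $\omega<2$, Eqs. (10) and (11) give

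$$\Psi=2\alpha^2P\omega\Big\{\mathrm{Re}\big[e^{i\theta}(v_1+v_2)\big]\psi_1-2v_1\cos\theta\,\psi_2\Big\},\tag{12}$$

with $\psi_2$ omitted if $\omega\ge1$. This establishes the cubic law and the optimum $\eta=2/3$ with no fitted constant. For $\theta=0$ there are three regimes.

**Both harmonics propagate ($0<\omega<1$; Classes I and II of Ref. [5]).** The profile is flat for $\xi\le v_2$, rises linearly to a peak at $\xi=v_1$, and falls linearly to zero at $\xi=1$. Using $1-v_2^2=4(1-v_1^2)$, the spatial and temporal magnitudes are

$$\Psi(0)=2\alpha^2P\omega\,\frac{v_1(v_1-v_2)(1-v_2)}{(1+v_1)(1+v_2)},\qquad\Psi(v_1)=\alpha^2P\omega\,\frac{v_1(2v_1+v_2)}{1+v_1}.$$

Both are positive, so transport is to the right, as observed. Their ratio is

$$\frac{\Psi(0)}{\Psi(v_1)}=\frac{3(1-v_2)^2}{2(v_1+v_2)(2v_1+v_2)},$$

which increases strictly from $0$ to $1$ over this range. It is about $0.005$, $0.04$ and $0.62$ at $10$, $15$ and $20$ rad/ms. Spatial DRT is therefore present throughout Class I, with $\Psi(0)\sim\frac3{32}\alpha^2P\omega^5$ as $\omega\to0$. The change from Class I to Class II is a smooth crossover.

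**Only the fundamental propagates ($1\le\omega<2$; Class III).** The profile is a kink with plateau $2\alpha^2P\omega v_1^2/(1+v_1)$ for $\xi\le v_1$, so the two magnitudes coincide. Its ramp $v_1<\xi<1$ widens as $\omega\to2$, which is the Class IIIB behavior.

**Neither harmonic propagates ($\omega\ge2$).** Here $\Psi\equiv0$.

The outer cone thus moves at the sound speed, and the inner cone moves at the slowest group velocity of the driven harmonics. The latter falls to zero as $\omega\uparrow1$ and then jumps to $\sqrt3/2$. This accounts for the discontinuity in Fig. 5 of Ref. [5].

Equation (11) also allows optimization over waveforms. Let $A_l=2|c_l|$, and normalize $\sum_{l\ge1}A_l=1$ as in Eq. (3).

**Corollary 1.** *For $1\le\omega<2$, every normalized waveform satisfies*

$$|\Psi(\xi)|\le\frac{4\sqrt3}{27}\,\alpha^2\omega^2\,\psi_1(\xi).$$

*Equality is attained by Eq. (3) with $\eta=2/3$ and $\theta=-\arg(v_1+v_2)$.*

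*Proof.* Only $E_1$ contributes. Pairing the indices $l+1$ and $-l$ in Eq. (11) gives

$$|E_1|\le2\alpha^2\omega A_1\sum_{l\ge1}d_lA_lA_{l+1},\qquad d_l=|v_{l+1}+v_l^*|.$$

Here $d_1=\sqrt3\,\omega/2$. For $l\ge2$, the number $d_l=|v_{l+1}|-|v_l|$ decreases with $l$ by concavity of $\sqrt{s^2-1}$. Also,

$$d_2\le(|v_3|^2-|v_2|^2)^{1/2}=\sqrt5\,\omega/2<2d_1.$$

Put $A_{\rm e}=A_2+A_4+\cdots$ and $A_{\rm o}=A_3+A_5+\cdots$. Then

$$A_1\sum_ld_lA_lA_{l+1}\le d_1A_{\rm e}A_1(A_1+2A_{\rm o})\le d_1A_{\rm e}(1-A_{\rm e})^2\le\tfrac4{27}d_1.$$

Equation (12) shows that the stated drive attains this bound. ∎

Additional harmonics therefore cannot help in this range. However, the sawtooth-like phase $\theta=0$ is not optimal for $\omega>1$. The best phase increases the transport by the factor $\sqrt3\,\omega/(2v_1)$, which is about $1.9$ at $30$ rad/ms and $14$ at $40$ rad/ms.

## V. The Damped Lattice

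Now let $\gamma>0$. For $n\ne0$, define

$$\sigma_n=\sqrt{in\omega(in\omega+\gamma)},\qquad\kappa_n=\operatorname{arsinh}(\sigma_n/2),$$

using principal branches, so that both have positive real part. Also define

$$S_{n_1,n_2,n_3}=\frac{\sigma_{n_1}\sigma_{n_2}\sigma_{n_3}}{2\sinh(\kappa_{n_1}+\kappa_{n_2}+\kappa_{n_3})},\qquad\Gamma_j(t)=\int_0^t\sqrt{\frac\gamma{\pi s}}\;e^{-\gamma(j-1/2)^2/4s}\,ds.$$

**Theorem 2.** *There are $a_0>0$ and an odd analytic function $\mathcal M(a)=M_3a^3+O(a^5)$ such that, for $|a|\le a_0$, contact is never lost and*

$$\big|\mathcal A_j(t)-\mathcal M(a)\,\Gamma_j(t)\big|\le C|a|^3\qquad\text{for all }j\ge1,\ t\ge0.\tag{13}$$

*The chain acquires the permanent displacement*

$$\lim_{j\to\infty}\lim_{t\to\infty}\tfrac12(\bar u_j+\bar u_{-j})=\mathcal M(a).\tag{14}$$

*The leading coefficient is*

$$\boxed{\;M_3=\sum_{n_1+n_2+n_3=0}c_{n_1}c_{n_2}c_{n_3}\Big[(\beta-\alpha^2)S_{n_1,n_2,n_3}+\alpha^2\Big(1+\frac{in_3\omega}\gamma\Big)S_{n_1,n_2,-n_3}\Big].\;}\tag{15}$$

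At fixed $j$ we have $\Gamma_j\sim2\sqrt{\gamma t/\pi}$. By Eq. (9), whenever $\mathcal M(a)\neq0$, the indicator $D_j$ decays as $t^{-1/2}$ and spreads over about $\sqrt{t/\gamma}$ beads. At small amplitude, friction thus eventually removes spatial DRT altogether.

*Proof.* Let $(BX)_j=2X_j-X_{j-1}-X_{j+1}$ with $X_0=X_1$. The strains obey

$$\ddot r+\gamma\dot r+B[r+N(r)]=a(\ddot f+\gamma\dot f)\mathbf e.\tag{16}$$

We again allow small complex $a$.

*Step 1: a localized periodic state.* The resolvent $(B+\sigma_n^2)^{-1}$ has kernel

$$\frac{e^{-2\kappa_n|j-l|}+e^{-2\kappa_n(j+l-1)}}{2\sinh2\kappa_n}.$$

Its norm on $\ell^1$ with weight $j^2$ is $O(n^{-2})$. The sequence $\varphi_n=\sigma_n^2(B+\sigma_n^2)^{-1}\mathbf e$ has entries $\sigma_ne^{-(2j-1)\kappa_n}$.

We seek a solution $p=\sum_n\hat p_ne^{in\omega t}$ of Eq. (16) with zero mean force. Writing $\hat N_n$ for the Fourier coefficients of $N(p)$, we require

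$$\hat p_n=ac_n\varphi_n-(B+\sigma_n^2)^{-1}B\hat N_n\quad(n\ne0),\qquad\hat p_0=-\hat N_0.\tag{17}$$

The norm $\sum_{n,j}j^2|\hat p_{n,j}|$ is submultiplicative. Hence Eq. (17) is a contraction on a ball of radius $C|a|$, and its solution is analytic in $a$. The resolvent bound makes $p$ twice differentiable in time, with $\|\dot p\|_1\le C|a|$. Put

$$M(a)=\sum_j\hat N_{0,j},\qquad\mathcal M(a)=\tfrac12[M(a)-M(-a)].$$

Changing $\phi$ shifts $p$ in time, so $\overline{N(p)}=\hat N_0$.

*Step 2: convergence to this state.* The operator $B$ is diagonalized by the functions $\cos((j-\frac12)k)$ for $0<k<\pi$, with measure $\frac2\pi dk$ and eigenvalue $\lambda=4\sin^2(k/2)$. Let $H$ solve $\ddot H+\gamma\dot H+\lambda H=0$ with $H(0)=0$ and $\dot H(0)=1$. Put $K=\dot H+\gamma H$, so that $K(0)=1$ and $\dot K=-\lambda H$.

For small $k$, the characteristic roots are $s_+=-k^2/\gamma+O(k^4)$ and $s_-=-\gamma+O(k^2)$, and

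$$K=(1+O(k^2))e^{s_+t}+O(k^2)e^{s_-t}.$$

For all other $k$, both roots have uniformly negative real part. Therefore

$$|H|+|K|\le Ce^{-ck^2t},\qquad|K-e^{-k^2t/\gamma}|\le Ck^2e^{-ck^2t}.\tag{18}$$

Regard $H$ and $K$ as operators. Integrating over $k$ shows that they are $O(\langle t\rangle^{-1/4})$ from $\ell^1$ to $\ell^2$ and $O(\langle t\rangle^{-1/2})$ from $\ell^1$ to $\ell^\infty$. The operator $BH$ gains a further factor $\langle t\rangle^{-1}$.

The difference $R=r-p$ has initial data of size $O(a)$ in $\ell^1$, and

$$R=K(t)R(0)+H(t)\dot R(0)-\int_0^tBH(t-s)g(s)\,ds,\qquad g=N(p+R)-N(p).$$

Use the norm $\sup_t\big[\langle t\rangle^{1/4}\|R\|+\langle t\rangle^{1/2}\|R\|_\infty\big]$. On a ball of radius $C|a|$,

$$\|g\|_1\le C\big(\|p\|_1\|R\|_\infty+\|R\|^2\big)\le C|a|^2\langle t\rangle^{-1/2},\tag{19}$$

and the corresponding Lipschitz constant is $C|a|\langle t\rangle^{-1/2}$. The convolution of $\langle t\rangle^{-5/4}$ with $\langle t\rangle^{-1/2}$ is $O(\langle t\rangle^{-1/2})$. The map is therefore a contraction, and $R$ exists for all time and is analytic in $a$.

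In particular, $\|r\|_\infty\le C|a|$ and $\bar r\to-\hat N_0$. Since $\bar u_j=-\sum_{l\le j}\bar r_l$, the mirror symmetry gives Eq. (14).

*Step 3: the impulse.* Duhamel's formula and $\dot K=-BH$ give

$$F(r)=ar^{(1)}+\frac d{dt}\int_0^tK(t-s)N(r(s))\,ds.$$

Integrating and averaging, we obtain

$$\bar I(t)=\int_0^tK(s)\hat N_0\,ds+\int_0^tK(t-s)\bar g(s)\,ds.$$

By Eq. (19), each entry of the last term is bounded by

$$C|a|^2\int_0^t\langle t-s\rangle^{-1/2}\langle s\rangle^{-1/2}ds\le C|a|^2.$$

Because of the weight $j^2$, the cosine transform of $\hat N_0$ is $M(a)+O(|a|^2k^2)$. Equation (18) then gives

$$(K(s)\hat N_0)_j=\frac{2M(a)}\pi\int_0^\pi e^{-k^2s/\gamma}\cos\big((j-\tfrac12)k\big)dk+O(|a|^2\langle s\rangle^{-3/2}).$$

Extending the $k$ integral to infinity changes its time integral by $O(|a|^2)$. Hence $\bar I_j=M(a)\Gamma_j+O(|a|^2)$, uniformly in $j$ and $t$. The error is analytic in $a$, so its odd part is $O(|a|^3)$. This proves Eq. (13).

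*Step 4: the coefficient.* We have

$$M_3=\sum_j\overline{2\alpha p_j^{(1)}p_j^{(2)}+\beta(p_j^{(1)})^3}.$$

From Eq. (17), $\hat p_n^{(1)}=c_n\varphi_n$ and

$$\hat p_n^{(2)}=-\alpha(B+\sigma_n^2)^{-1}B\sum_{n_1+n_2=n}c_{n_1}c_{n_2}\varphi_{n_1}\varphi_{n_2}\qquad(n\ne0).$$

The zero mode of $p^{(2)}$ does not contribute, since $c_0=0$. The operator $(B+\sigma_n^2)^{-1}B$ is symmetric, so it can be moved onto the factor $\varphi_{-n}$. Partial fractions give

$$(B+\sigma_n^2)^{-1}B\varphi_{-n}=\frac{\sigma_{-n}^2(\varphi_n-\varphi_{-n})}{\sigma_n^2-\sigma_{-n}^2}=\frac{in\omega-\gamma}{2\gamma}(\varphi_n-\varphi_{-n}).$$

The sum over sites of $\varphi_{n_1}\varphi_{n_2}\varphi_{n_3}$ is a geometric series equal to $S_{n_1,n_2,n_3}$. With $n_3=-n$, we find

$$M_3=\sum c_{n_1}c_{n_2}c_{n_3}\Big[\beta S_{n_1,n_2,n_3}+\alpha^2\Big(1+\frac{in_3\omega}\gamma\Big)\big(S_{n_1,n_2,-n_3}-S_{n_1,n_2,n_3}\big)\Big].$$

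The term containing $n_3S_{n_1,n_2,n_3}$ vanishes on symmetrization, which leaves Eq. (15). ∎

The sign of $M_3$ determines the eventual direction of transport at small amplitude. We can now locate its reversal.

**Corollary 2.** *Consider Hertzian contacts and the drive (3) with $\theta=0$. Uniformly as $\varepsilon=\omega^2+\gamma/\omega\to0$,*

$$M_3=\frac{3P\omega^3}{64\gamma}\Big[\frac{\omega^6-44\gamma^2}{\omega^6+36\gamma^2}+O(\varepsilon)\Big].\tag{20}$$

*Put $\omega_*=(44\gamma^2)^{1/6}$ and fix a small $\nu>0$. For all sufficiently small $\gamma$:*

- *$M_3<0$ (leftward transport) for $\nu\omega_*\le\omega\le(1-\nu)\omega_*$;*
- *$M_3>0$ (rightward transport) for $(1+\nu)\omega_*\le\omega\le2-\nu$.*

*Proof.* For this drive, Eq. (15) reads

$$M_3=-\frac P4\,\mathrm{Im}\Big[3(\beta-\alpha^2)S_{-1,-1,2}+\alpha^2\Big(1+\frac{2i\omega}\gamma\Big)S_{-1,-1,-2}+2\alpha^2\Big(1-\frac{i\omega}\gamma\Big)S_{-1,1,2}\Big].$$

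For small $\varepsilon$ we have $\sigma_n=in\omega(1+O(\varepsilon))$ and

$$2\kappa_n=in\omega+\frac\gamma2+\frac{in^3\omega^3}{24}+O\big((\gamma+\omega^3)\varepsilon\big).$$

Up to factors $1+O(\varepsilon)$, it follows that

$$S_{-1,-1,2}=\frac{-2i\omega^3}{3\gamma/2+i\omega^3/4},\qquad S_{-1,-1,-2}=-\frac{\omega^2}2,\qquad S_{-1,1,2}=\omega^2.$$

Hence

$$M_3=\frac{P\omega^3}{4\gamma}\Big[3\alpha^2+\frac{4(\beta-\alpha^2)}{1+(\omega^3/6\gamma)^2}+O(\varepsilon)\Big].$$

The Hertzian values of $\alpha$ and $\beta$ give Eq. (20). This settles the stated signs up to a small fixed frequency $\omega_1$ depending on $\nu$.

On $[\omega_1,2-\nu]$, let $\gamma\to0$. Then $\sigma_n\to in\omega$ and $e^{-\kappa_n}\to\zeta_n$ uniformly. Using $(1-\omega^2/2)^2-v_1^2v_2^2=\omega^2/4$, we find

$$S_{\pm1,\pm1,2}\to2\omega^2-4\pm4v_1v_2,\qquad S_{-1,1,2}\to\omega^2.$$

Since $S_{-1,-1,-2}=S_{1,1,2}^*$, it follows that $\gamma M_3\to2\alpha^2P\omega\,v_1(v_1-\mathrm{Re}\,v_2)$ uniformly. This limit is positive. ∎

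The reversal occurs where the damping is comparable to the wavenumber mismatch $\omega^3/4$ between the two harmonics. At lower frequencies the waves are absorbed before they dephase, so the softening cubic term of the contact law no longer averages out. For the damping used in Ref. [5], $\omega_*$ corresponds to about $11.5$ rad/ms. This agrees with the reversal seen there at $10$ rad/ms and its absence at $20$, $30$ and $40$ rad/ms.

## VI. Conclusions

We have derived the ratchet response of a granular crystal from its equations of motion. Without friction, each propagating harmonic contributes a plateau and a ramp set by its group velocity. Their sum gives the frequency classes, cone velocities and direction observed in Ref. [5]. It also shows that spatial DRT persists at low frequency, and it determines the optimal waveform above half the cutoff. With friction, the force asymmetry decays diffusively and leaves a permanent displacement, whose direction changes at $\omega\simeq(44\gamma^2)^{1/6}$ for weak damping.

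Both theorems require small amplitude, and their constants have not been evaluated. The agreement with Ref. [5] is therefore a comparison, and we have not proved that those simulations lie within the range of the theorems. Theorem 1 is also a mean-square statement restricted to $t\ll1/a$. Extending it to the modulation time $t\sim a^{-2}$ remains open. Dimer chains are another natural next step, since their optical branch permits three-wave resonances that are absent here.
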